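\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title{\textbf{Cascading the Delayed Choice Quantum Eraser:\\ Every Entangled State Excludes Local Trajectories}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The delayed choice quantum eraser is usually explained as a Bell-type experiment. I show that, for particles with trajectories, delayed erasure excludes strictly more than Bell tests do. In a cascade of erasers, a measurement is repeatedly marked in the path of a particle and then undone, and the way of undoing it is chosen only after the particle has taken a path. If the particle neither jumps between separated beams nor anticipates these choices, its path approximately determines a density matrix. Two exact results follow. First, a finite-dimensional state admits a local trajectory theory for all interferometers if and only if it is separable. This excludes entangled states that have local hidden variable models for all measurements. Second, when only the signal enters an interferometer, the least probability with which its path must depend on the choice made at the idler is, in the worst case over interferometers, the steering weight. For the usual choice between which-path detection and erasure, this is the fringe visibility. The statistics of the cascades themselves violate no Bell inequality.
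\end{abstract}

\section{Introduction}

The delayed choice quantum eraser (DCQE) was proposed in \cite{scully} and realised in \cite{kim}. Fankhauser \cite{fank} argued that it needs no influence on the past, because it resembles a Bell-type experiment and holds no mystery beyond that. He also traced the particles in de Broglie-Bohm theory, where the past is untouched but the idler can redirect the signal superluminally. The comparison with Bell experiments is also drawn in \cite{kastner} and made exact in \cite{chiou}, and \cite{fikri} gives a recent structural analysis. The simplest version of the experiment even has a local toy model \cite{catani}. Is the superluminal influence then a peculiarity of de Broglie-Bohm theory? If it is not, which states require it, and how often?

The known obstructions to local trajectories rest on Bell-nonlocal correlations. This is so for the theorem that quantum equilibrium cannot hold in all Lorentz frames \cite{hardy,berndl}, and for the incompatibility of Aaronson's axioms of indifference and commutativity \cite{aaronson}. But many entangled states are Bell local for all measurements \cite{werner,barrett}. To expose every entangled state, earlier work adds trusted quantum inputs \cite{buscemi}, auxiliary entangled pairs \cite{bowles}, or an assumption of noncontextuality \cite{plavala,zhang25}. Steering has likewise been characterised through noncontextuality \cite{tavakoli}. That assumption is of no use here, since theories such as de Broglie-Bohm's are openly contextual.

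I shall show that none of these additions is needed if particles have paths. One copy of the state and classical switches suffice, and the hidden dynamics may be contextual, stochastic, and have unlimited memory. The new step is that repeated delayed erasure \emph{forces} noncontextuality on the time averages along a single path. The idea of constraining hidden histories by random operations that are then undone is found in \cite{aaronson}. Sequences of reversed measurements also appear in Wigner's friend arguments \cite{utreras,walleghem}, which there reproduce Bell and contextuality inequalities. The passage from noncontextual probabilities to a density matrix is a finite and approximate form of the theorem in \cite{busch}.

\section{Steering in a Bell-type scenario}
\label{steer}

Let a source emit a signal and an idler in a state $\rho$. The state space of the signal is $\mathbb{C}^d$, spanned for instance by the waves from $d$ slits. Bob performs on the idler one of $K$ measurements $y$, with finitely many outcomes $b$ and effects $\Pi_{b|y}$. The unnormalised conditional states of the signal are
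\begin{equation}
\sigma_{b|y}=\tr_{\rm idler}[\rho\,(I\otimes\Pi_{b|y})].
\end{equation}
One may try to explain them by supposing that the idler carries a list $\lambda=(\lambda_1,\dots,\lambda_K)$ of outcomes while the signal carries a quantum state of its own. The largest fraction of runs that can be so explained is
\begin{equation}
\label{sw}
1-\SW=\max\Big\{\sum_\lambda\tr\tau_\lambda\ :\ \tau_\lambda\ge0,\ \sum_{\lambda:\lambda_y=b}\tau_\lambda\le\sigma_{b|y}\ \text{ for all } b,y\Big\}.
\end{equation}
The number $\SW$ is the steering weight \cite{skr}. It vanishes exactly when the $\sigma_{b|y}$ are unsteerable in the sense of \cite{wjd}. Two familiar cases will serve as examples. I write $\vec X=(X_1,X_2,X_3)$ for the Pauli matrices.

(1) The DCQE with fringe visibility $V$ has the state
\begin{equation}
\label{rhoV}
\rho_V=\tfrac12\big(\ket{00}\bra{00}+\ket{11}\bra{11}+V\ket{00}\bra{11}+V\ket{11}\bra{00}\big).
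\end{equation}
Which-path detection gives the conditional states $\frac12\ket{j}\bra{j}$, $j=0,1$, and erasure gives $\frac14(I\pm VX_1)$. The former force $\tau_{(j,\pm)}\propto\ket{j}\bra{j}$. For either sign, the latter then require $\operatorname{diag}(\alpha,\beta)\le\frac14(I\pm VX_1)$, where $\alpha$ and $\beta$ are the traces of $\tau_{(0,\pm)}$ and $\tau_{(1,\pm)}$. Thus $\alpha,\beta\le\frac14$ and $(\frac14-\alpha)(\frac14-\beta)\ge V^2/16$, which gives $\alpha+\beta\le(1-V)/2$. The choice $\alpha=\beta=(1-V)/4$ is feasible. Hence $\SW=V$.

(2) The Werner state is $W_p=p\ket{\psi^-}\bra{\psi^-}+(1-p)I/4$, with $\ket{\psi^-}$ the singlet. It is entangled for $p>1/3$. It is Bell local for all measurements if $p\le1/2$ \cite{zc,renner}, and for all projective measurements if $p\le0.6875$ \cite{designolle}. Spin measurements along unit vectors $\vec n_y$ give $\sigma_{b|y}=\frac14(I+bp\,\vec n_y\cdot\vec X)$, with outcomes suitably labelled $b=\pm1$. Take the trace of the constraint in (\ref{sw}) against $I-b\,\vec n_y\cdot\vec X$, sum over $b$ and average over $y$. This yields
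\begin{equation}
(1-\SW)(1-C)\le1-p,\qquad C=\max_{|\vec m|=1}\frac1K\sum_y|\vec m\cdot\vec n_y|,
\end{equation}
and $C\to\frac12$ as the directions become uniformly distributed. Conversely, $W_{1/2}$ is unsteerable \cite{werner,wjd}, and $W_p=(2-2p)W_{1/2}+(2p-1)W_1$. The supremum of $\SW$ over finite sets of directions is therefore $\max(0,2p-1)$.

The definition (\ref{sw}) takes for granted that whatever the signal carries is a quantum state. A hidden variable theorist may simply deny this, which is why steering is ordinarily weaker than Bell nonlocality. The following experiment removes that option.

\section{The cascaded delayed choice quantum eraser}
\label{cascade}

By an \emph{interferometer} I mean a finite sequence of layers $t=0,1,2,\dots$, each consisting of finitely many spatially separated channels. A channel may carry several modes, and layer $0$ is a single channel containing all the slits. Consecutive layers are joined by \emph{junctions}. A junction collects some channels of layer $t-1$, mixes them without loss, and feeds some channels of layer $t$. Each channel belongs to one junction at either end. After the particle has entered layer $t-1$, the experimenter chooses a setting $u_t$ from a finite set. The wiring and the action of the next junctions may depend on $u_1,\dots,u_t$.

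A particle emitted in the state $\psi$ has an amplitude $G_e\psi$ in channel $e$, with $G_e$ linear. Put $F_e=G_e^\dagger G_e$. At every junction,
\begin{equation}
\label{junction}
\sum_{e\ \rm incoming}F_e=\sum_{e\ \rm outgoing}F_e .
\end{equation}
Conversely, if (\ref{junction}) holds, the map from incoming to outgoing amplitudes is an isometry. It extends to a unitary once dark ports are added, so it can be built from beamsplitters and phase plates \cite{reck}.

Now fix a measurement with finitely many effects $E_a\ge0$, $\sum_aE_a=I$. Call a set $A$ of outcomes \emph{neutral} if
\begin{equation}
\sum_{a\in A}E_a=q_AI
\end{equation}
for a number $q_A$. Learning whether the outcome lies in a neutral set reveals nothing about $\psi$. Fix a family $\mathcal A$ of $M$ neutral sets.

The \emph{cascade} has $N$ stages of two layers each. The channels entering stage $n$ are labelled by bit strings $h=(s_1,\dots,s_{n-1})$ and carry the amplitudes $\sqrt{\pi_h}\,\psi$. The empty string has $\pi=1$. A stage works as follows.

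\emph{Marking.} Channel $h$ is split into channels $(h,a)$ with amplitudes $\sqrt{\pi_hE_a}\,\psi$. The outcome $a$ is now written in the position of the particle, but nobody looks.

\emph{Delayed choice.} With the particle already in these channels, the experimenter sets a switch to some $A_n\in\mathcal A$.

\emph{Erasure.} Mirrors send the channels $(h,a)$ with $a\in A_n$ to one junction and those with $a\notin A_n$ to another. The two junctions recombine their inputs into channels $(h,s_n=1)$ and $(h,s_n=0)$, with amplitudes $\sqrt{\pi_hq_{A_n}}\,\psi$ and $\sqrt{\pi_h(1-q_{A_n})}\,\psi$ respectively. Neutrality is precisely the condition (\ref{junction}) for this to be possible.

After each stage the state $\psi$ is restored, and only the bit $s_n$ remains of the measurement. A screen may be inserted behind any layer to end the run. The cascade can be placed in the signal arm alone, or one can be given to each particle.

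\section{Local trajectories?}
\label{local}

A \emph{trajectory theory} assigns to each particle a path $x=(x_0,x_1,\dots)$, where $x_t$ is the channel it occupies in layer $t$. For each choice of settings it gives a joint probability distribution of the paths in a run with no intermediate screen. Any further hidden variables are summed over. Consider three conditions, written here for two particles with settings $u$ and $u'$.

\begin{itemize}
\item[(C)] \emph{No jumps.} Almost surely, a particle leaves by a channel of the junction that it entered.
\item[(F)] \emph{No anticipation.} The distribution of a particle's path up to layer $t$ does not depend on the later settings of its own interferometer.
\item[(B)] \emph{Born rule.} For all layers $t,t'$,
\begin{equation}
P(x_t=e,\,x'_{t'}=e'\,|\,u,u')=\tr[\rho\,(F_e\otimes F'_{e'})].
\end{equation}
\end{itemize}
For more particles, (B) is required for every choice of one layer per particle. Condition (C) is what continuous motion amounts to when the beams are confined to disjoint regions. It is the analogue of indifference in \cite{aaronson}. Condition (F) forbids one specific influence backwards in time and leaves any dependence on the distant wing open.

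Let the wings be spacelike separated throughout, which still allows Bob's choice to come last in the laboratory frame. Then (B) is quantum equilibrium on all the relevant spacelike surfaces. It is also a consequence of locality. Call a trajectory theory \emph{local} if it obeys (C) and has a source variable, distributed independently of all choices, conditional on which the wings are independent and each depends only on its own earlier choices. Inserting a screen counts as a choice. I also require that a screen shows the channel the particle is in, and that the observed statistics are the quantum ones. Such a theory obeys (F). Moreover, inserting screens behind layers $t$ and $t'$ cannot change the distribution of $(x_t,x'_{t'})$, so it obeys (B).

\begin{theorem}
\label{sep}
Let $\rho$ be a finite-dimensional state of two or more particles. If $\rho$ is fully separable, it has a local trajectory theory for every choice of interferometers. Otherwise there are finite cascades, one for each particle, for which no trajectory theory obeys {\rm(C)}, {\rm(F)} and {\rm(B)}. In particular, no local one exists.
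\end{theorem}

Next, return to the arrangement of Section \ref{steer}. Only the signal enters an interferometer, and nothing is assumed about the inside of Bob's device. A theory now gives distributions $P_y(x,b\,|\,u)$. Conditions (C) and (F) are imposed on the signal's path for each $y$, and (B) is replaced by
\begin{itemize}
\item[(B$'$)] $P_y(x_t=e,\,b\,|\,u)=\tr(F_e\,\sigma_{b|y})$ for all layers $t$.
\end{itemize}
Local theories obey (B$'$) for the same reason as before. So do nonlocal theories in which the idler is measured first, screens show actual positions, and nothing depends on later choices. Define the \emph{influence} of Bob's choice on the path by
\begin{equation}
\iota=\max_u\Big(1-\sum_x\min_yP_y(x\,|\,u)\Big).
\end{equation}
However the runs for different $y$ are matched with one another, the bracket is a lower bound on the probability that the paths differ. For two measurements it is the total variation distance between the two distributions of paths. A local theory has $\iota=0$.

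\begin{theorem}
\label{weight}
Let the conditional states $\sigma_{b|y}$ have steering weight $\SW$.
\begin{itemize}
\item[(i)] For every $\zeta>0$ there is a finite cascade on which every theory obeying {\rm(C)}, {\rm(F)} and {\rm(B$'$)} has $\iota\ge\SW-\zeta$.
\item[(ii)] On every interferometer some theory obeying these conditions has $\iota\le\SW$. If $\SW=0$, it can be taken to be local.
\end{itemize}
\end{theorem}

For the DCQE state (\ref{rhoV}), with Bob's usual two options, the unavoidable influence is thus exactly $V$. For the Werner state with spin measurements it is $\max(0,2p-1)$. This equals $3/8$ at $p=0.6875$, where projective measurements violate no Bell inequality. With a cascade in each arm, the threshold for local trajectories is exactly $p=1/3$.

\section{The cascade in standard quantum mechanics}
\label{standard}

In standard quantum mechanics very little happens in the cascade. The effects of its channels are
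\begin{equation}
\label{effects}
F_h=\pi_hI,\qquad F_{(h,a)}=\pi_hE_a,\qquad \pi_h=\prod_j q_{A_j}^{s_j}(1-q_{A_j})^{1-s_j},
\end{equation}
where the product runs over the bits of $h$. A screen behind the last stage therefore shows bits $s_1,\dots,s_N$ that are independent given the settings, with $P(s_n=1)=q_{A_n}$. A screen behind a marker shows such bits together with the outcome of the one fixed measurement $(E_a)$.

These statistics are Bell local for every state, wherever the screens are put. With two cascades, let the source draw a pair $(a,a')$ with probability $\tr[\rho(E_a\otimes E'_{a'})]$. Each wing generates its bits by tossing coins, and reports its member of the pair if its screen is behind a marker. By (\ref{effects}) this reproduces the statistics, and the same works for more particles. With one cascade, let the source draw $a$ with probability $\sum_b\tr(E_a\sigma_{b|y})$, which is independent of $y$. Bob's device then answers $b$ with probability proportional to $\tr(E_a\sigma_{b|y})$.

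In these models the bit $s_n$ has nothing to do with the marked channel. A particle on a continuous path lacks this freedom. Once it is in channel $(h,a)$, the switch alone decides its next bit.

\section{The cascade in theories with trajectories}

Throughout this section the switch positions are chosen independently and uniformly from $\mathcal A$. I write $\omega$ for the record consisting of one particle's settings and its path. Let $a_n$ be the outcome marked by its path at stage $n$, and let
\begin{equation}
f(a)=\frac1N\sum_{n=1}^N\one[a_n=a],\qquad f(A)=\sum_{a\in A}f(a).
\end{equation}
These frequencies belong to a single run. The two lemmas below use only (C), (F), and the one-particle Born rule $P(x_t=e\,|\,u)=\tr(F_e\tau)$ for some state $\tau$. All three hold for each particle in Theorem \ref{sep}, after averaging over the other wings, and for each $y$ in Theorem \ref{weight}.

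\subsection{Erasure constrains the frequencies}

\begin{lemma}
\label{freq}
For every $A\in\mathcal A$ we have $\E\,(f(A)-q_A)^2\le M/N$.
\end{lemma}

\begin{proof}
Put $q=q_A$, $\xi_n=\one[a_n\in A]-q$ and $J_n=\one[A_n=A]$. Let $(s_1,\dots,s_N)$ be the label of the final channel. By (C), $s_n=\one[a_n\in A_n]$, so $J_n\xi_n=J_n(s_n-q)$. Hence
\begin{equation}
\label{split}
N(f(A)-q)=\sum_n(1-MJ_n)\,\xi_n+M\sum_nJ_n(s_n-q).
\end{equation}

By (F), the choice $A_n$ is independent of $(A_1,\dots,A_{n-1},a_1,\dots,a_n)$. The factor $1-MJ_n$ has mean $0$ and second moment $M-1$. The terms of the first sum are therefore orthogonal. The Born rule gives $P(a_n\in A)=q$, so this sum has second moment $N(M-1)q(1-q)$.

The second sum depends only on the settings and the final channel. By the Born rule and (\ref{effects}), its terms are independent and centred given the settings. Including the factor $M$, its second moment is $M^2(N/M)\,q(1-q)$.

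Since $q(1-q)\le\frac14$, each part of (\ref{split}) has root mean square at most $\frac12\sqrt{MN}$. The triangle inequality completes the proof.
\end{proof}

The particle does not know which neutral set will be tested. If it favoured one of them over many stages, the bias would appear on the final screen.

The lemma tolerates imperfect confinement. If (C) fails with probability $\gamma$, the right side of (\ref{split}) acquires a third term, which vanishes in runs without jumps and is at most $MN$ in modulus otherwise. The root mean square of $f(A)-q_A$ is then at most $\sqrt{M/N}+M\sqrt\gamma$.

\subsection{An example with eight outcomes}

A small marker already goes beyond the Bell threshold. For $a\in\{\pm1\}^3$ take
\begin{equation}
E_a=\tfrac18\big(I+\tfrac1{\sqrt3}\,a\cdot\vec X\big).
\end{equation}
For $S\subseteq\{1,2,3\}$ let $\chi_S(a)=\prod_{j\in S}a_j$. The four sets $\{a:\chi_S(a)=1\}$ with $|S|\ge2$ are neutral, with $q=\frac12$. This is the structure known from parity-oblivious multiplexing \cite{pom}. Use these four sets as switch positions, and put $\hat f_S=\sum_a\chi_S(a)f(a)$. Lemma \ref{freq} gives $\E|\hat f_S|\le4/\sqrt N$ for $|S|\ge2$.

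For every $c\in\{\pm1\}^3$ we have $0\le8f(c)=\sum_S\chi_S(c)\hat f_S$. Choosing $c_j$ opposite in sign to $\hat f_{\{j\}}$, we find that every path satisfies
\begin{equation}
\label{cube}
\sum_{j=1}^3|\hat f_{\{j\}}|\le1+\sum_{|S|\ge2}|\hat f_S|.
\end{equation}
Let Bob measure one half of $W_p$ along one of the three axes $y$, and write $\E_y$ for the corresponding expectation. By (B$'$), $\E_y[\,b\,\hat f_{\{y\}}]=p/\sqrt3$, and so $\E_y|\hat f_{\{y\}}|\ge p/\sqrt3$. If $\iota=0$, the distribution of $f$ is the same for all $y$. Averaging (\ref{cube}) then gives
\begin{equation}
\sqrt3\,p\le1+\frac{16}{\sqrt N}.
\end{equation}
Every $p>1/\sqrt3\approx0.577$ violates this inequality for large $N$.

\subsection{A path determines a quantum state}

For the general case we need a marker whose neutral sets enforce both linearity and positivity. Below, $\|\cdot\|$ is the Hilbert-Schmidt norm.

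\begin{lemma}
\label{state}
For every $d\ge2$ and $\eta>0$ there are a cascade and Hermitian matrices $T_a$ such that
\begin{equation}
\label{dual}
\sum_a\tr(E_aY)\,T_a=Y\quad\text{for all $d\times d$ matrices $Y$},
\end{equation}
and the following holds. Let $T(\omega)=\sum_af(a)T_a$, and let $R(\omega)$ be the density matrix nearest to $T(\omega)$. Then every theory obeying {\rm(C)}, {\rm(F)} and the one-particle Born rule has $\E\|T-R\|^2\le\eta^2$.
\end{lemma}

\begin{proof}
Let $r=d^2-1$, and let $H_1,\dots,H_r$ be an orthonormal basis of the traceless Hermitian matrices. Each has operator norm at most $1$. For $\kappa\in\mathbb R^r$ put $H(\kappa)=\sum_i\kappa_iH_i$ and $|\kappa|_1=\sum_i|\kappa_i|$. Let $m(\kappa)\le0$ be the least eigenvalue of $H(\kappa)$. Then $|m(\kappa)-m(\kappa')|\le|\kappa-\kappa'|_1$.

\emph{The marker.} Fix an integer $L\ge1$. There are two kinds of outcomes:
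\begin{align}
E_{(i,\pm,l)}&=\varepsilon\,(I\pm H_i), && 1\le i\le r,\quad 1\le l\le L,\\
E_k&=\varepsilon\,\big(H(k)-m(k)I\big), && k\in\{-L,\dots,L\}^r\setminus\{0\}.
\end{align}
These operators are positive semidefinite, and their traceless parts cancel in the sum. They add up to $I$ for $1/\varepsilon=2rL+\sum_k|m(k)|$.

The family $\mathcal A$ consists of the pairs $\{(i,+,l),(i,-,l')\}$, which are neutral with $q=2\varepsilon$, and of the sets
\begin{equation}
B_k=\{k\}\cup\{(i,-\operatorname{sgn}k_i,l):1\le i\le r,\ 1\le l\le|k_i|\}.
\end{equation}
In $B_k$ the term $\varepsilon H(k)$ cancels, so $B_k$ is neutral with $q=\varepsilon(|k|_1-m(k))$. Neither $\varepsilon$ nor $M$ depends on $N$.

Set $T_{(i,\pm,1)}=I/d\pm H_i/(2\varepsilon)$, and $T_a=I/d$ for every other $a$. The left side of (\ref{dual}) is then $(\tr Y)I/d+\sum_i\tr(H_iY)H_i=Y$, as required.

\emph{A bound for each path.} Put $g=f/\varepsilon$ and
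\begin{equation}
\delta=\frac1\varepsilon\max_{A\in\mathcal A}|f(A)-q_A|,\qquad v_i=\frac{g(i,+,1)-g(i,-,1)}2 .
\end{equation}
Thus $T=I/d+H(v)$. The pair with $l=l'=1$ shows that $g(i,\pm,1)$ lies within $\delta/2$ of $1\pm v_i$. Since $g\ge0$, it follows that $|v_i|\le1+\delta/2$. Pairing $(i,\pm,l)$ with $(i,\mp,1)$ gives
\begin{equation}
g(i,\pm,l)\ge2-\delta-g(i,\mp,1)\ge1\pm v_i-\tfrac32\delta .
\end{equation}
Sum this over $B_k$ and use $g(k)\ge0$:
\begin{equation}
|k|_1-m(k)+\delta\ \ge\ g(B_k)\ \ge\ |k|_1-k\cdot v-\tfrac32\delta|k|_1 .
\end{equation}
Hence $k\cdot v\ge m(k)-\delta(1+\frac32rL)$. This holds trivially for $k=0$ as well.

For a Euclidean unit vector $\kappa$, round $L\kappa$ to an integer vector $k$. Then $|k_i|\le L$ and $|\kappa-k/L|_1\le r/(2L)$. Therefore
\begin{align}
\kappa\cdot v&\ \ge\ \frac{k\cdot v}{L}-\frac r{2L}\Big(1+\frac\delta2\Big)\nonumber\\
&\ \ge\ m(\kappa)-\frac rL-\delta\Big(\frac1L+\frac{3r}2+\frac r{4L}\Big)\ \ge\ m(\kappa)-\frac rL-3r\delta .
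\end{align}
If $T\ne R$, write $R-T=\|R-T\|\,H(\kappa)$ with $\kappa$ a unit vector. As the nearest point of a convex set, $R$ minimises $\tr(H(\kappa)R')$ over density matrices $R'$. Thus $\tr(H(\kappa)R)=m(\kappa)$, and
\begin{equation}
\label{pathwise}
\|T-R\|=\tr\big[H(\kappa)(R-T)\big]=m(\kappa)-\kappa\cdot v\le\frac rL+3r\delta .
\end{equation}

\emph{Averaging.} Summing Lemma \ref{freq} over $\mathcal A$ gives $\E\delta^2\le M^2/(N\varepsilon^2)$. Consequently
\begin{equation}
\big(\E\|T-R\|^2\big)^{1/2}\le\frac rL+\frac{3rM}{\varepsilon\sqrt N}.
\end{equation}
Choose first $L$ and then $N$ large enough to make this at most $\eta$.
\end{proof}

The cascade and the function $R(\omega)$ depend on neither the source nor the theory. Whatever a theory takes the signal to carry, its path supplies the quantum state that definition (\ref{sw}) took for granted.

\subsection{When local trajectories exist}

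For the constructive halves of the theorems I use a simple rule. It is essentially the theory attributed to Dieks in \cite{aaronson}; see also \cite{blasiak} for local models of a single particle. Given a nonzero $\tau\ge0$, let a particle that enters a junction leave by the outgoing channel $e$ with probability proportional to $\tr(F_e\tau)$. Call this the \emph{$\tau$-rule}. It obeys (C) and (F). By (\ref{junction}) and induction on $t$, it gives
\begin{equation}
\label{rule}
P(x_t=e\,|\,u)=\tr(F_e\tau)/\tr\tau .
\end{equation}
In particular, a junction at which all the weights vanish is almost surely never entered.

\begin{proof}[Proof of Theorem \ref{sep}]
If $\rho$ is a mixture of product states, let the source select one of them, and let each particle independently follow the rule for its own factor. This theory is local, and (\ref{rule}) gives the quantum statistics.

Conversely, suppose that $\rho$ is an entangled state of two particles. Give each particle the cascade of Lemma \ref{state}, and suppose that some theory obeys (C), (F) and (B). Summing (B) over the bit strings gives
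\begin{equation}
P(a_n=a,\,a'_{n'}=a')=\tr[\rho\,(E_a\otimes E'_{a'})]
\end{equation}
for all stages $n,n'$. By (\ref{dual}), $\E[T\otimes T']=\rho$. The state $\E[R\otimes R']$, on the other hand, is separable. Put $D=\|T-R\|$ and $D'=\|T'-R'\|$. Since $\|R\|,\|R'\|\le1$, the Cauchy-Schwarz inequality gives
\begin{equation}
\big\|\rho-\E[R\otimes R']\big\|\le\E\,(D+D'+DD')\le2\eta+\eta^2 .
\end{equation}
The separable states form a closed set, so this is impossible for small enough $\eta$.

For $\ell$ particles, the same argument bounds the distance of $\rho$ from the fully separable states by $\E\prod_j(1+D_j)-1$. For fixed $L$, each $\delta$ in (\ref{pathwise}) is at most $1/\varepsilon$, so $\E\delta^\ell\le M^2/(N\varepsilon^\ell)$. By H\"older's inequality the bound is at most $\prod_j(1+r_j/L)-1+o(1)$ as $N\to\infty$, uniformly over theories. It can again be made as small as we please.
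\end{proof}

\begin{proof}[Proof of Theorem \ref{weight}]
(i) Use the cascade of Lemma \ref{state}. By (B$'$), $P_y(a_n=a,b)=\tr(E_a\sigma_{b|y})$ at every stage. Write $\one_b$ for the indicator of the outcome $b$. Then (\ref{dual}) gives $\E_y[\one_bT]=\sigma_{b|y}$, and Lemma \ref{state} gives
\begin{equation}
\label{close}
\E_y[\one_bR]\le\sigma_{b|y}+\eta I .
\end{equation}
Let $Q(\omega)=\min_yP_y(\omega)$. The settings have the same distribution for all $y$, so $\sum_\omega Q(\omega)\ge1-\iota$. Define
\begin{equation}
\tau_\lambda=\sum_{\omega:\,Q(\omega)>0}Q(\omega)\,R(\omega)\prod_{y=1}^KP_y(\lambda_y\,|\,\omega).
\end{equation}
These matrices are positive semidefinite, and their traces add up to $\sum_\omega Q(\omega)$. Since $Q\le P_y$ and $R\ge0$, inequality (\ref{close}) yields
\begin{equation}
\sum_{\lambda:\lambda_y=b}\tau_\lambda=\sum_{\omega:\,Q(\omega)>0}Q(\omega)P_y(b\,|\,\omega)R(\omega)\le\E_y[\one_bR]\le\sigma_{b|y}+\eta I .
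\end{equation}
Therefore $1-\iota\le w(\eta)$, where $w(\eta)$ is the maximum in (\ref{sw}) with $\sigma_{b|y}+\eta I$ in place of $\sigma_{b|y}$. As $\eta\downarrow0$ the feasible sets are compact and decrease to that of (\ref{sw}). Hence $w(\eta)\to1-\SW$, which proves (i).

(ii) Let the $\tau_\lambda$ attain the maximum in (\ref{sw}), and put
\begin{equation}
\sigma'_{b|y}=\sigma_{b|y}-\sum_{\lambda:\lambda_y=b}\tau_\lambda\ \ge0 .
\end{equation}
With probability $\tr\tau_\lambda$, the source gives the list $\lambda$ to the idler and the signal follows the $\tau_\lambda$-rule. The remaining runs have total probability $\SW=\sum_b\tr\sigma'_{b|y}$. In these, Bob obtains $b$ with probability $\tr\sigma'_{b|y}/\SW$ and the signal follows the $\sigma'_{b|y}$-rule. The theory obeys (C) and (F), and (\ref{rule}) gives (B$'$). Runs of the first kind are local and contribute the same measure to every $P_y(x\,|\,u)$. Hence $\iota\le\SW$.
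\end{proof}

What does this mean for de Broglie-Bohm theory? With confined beams it obeys (C) and (F), but it guarantees the Born rule only at equal times in its preferred frame. If the idler is measured first in that frame, (B$'$) holds, and Theorem \ref{weight} shows that a redirection of the signal like that found in \cite{fank} cannot be removed by any change of guidance equation. If the idler is measured last, the signal's path is independent of Bob's choice. Then (B$'$) must fail on a suitable cascade whenever $\SW>0$. As the observed statistics are still the quantum ones, the insertion of Alice's screen must affect Bob's outcome. Delaying the choice thus only changes the direction of the influence.

\section{Conclusion}

The comparison with a Bell experiment explains why the DCQE needs no action on the past. It understates, however, what delayed erasure demands of a theory with trajectories. A cascade of erasers violates no Bell inequality, and yet it rules out local paths for every entangled state. With the idler's device left unanalysed, the required influence on the signal's path is exactly the steering weight. For the usual eraser this is the fringe visibility, so that at full visibility nearly every path through a suitable cascade must depend on Bob's choice.

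This also bears on the question about the status of entanglement with which \cite{fank} closes. For theories in which particles move continuously and do not anticipate the future, entanglement and nonlocality coincide, for mixed states as well as pure ones.

The results have limits. They say nothing against interpretations without particle paths. They are not device independent, since (C) relies on knowing which beams meet. They concern a thought experiment with $2^N$ output channels, and I have not optimised $N$. It remains open how small the apparatus can be made, and whether an interferometer without switches can already expose every entangled state.

\end{document}
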